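\documentclass[a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\RR}{\mathfrak R}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
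\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isothermal quantum fluids with general data]{Isothermal quantum fluids with general data: energy inequality and strong convergence to the Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider isothermal fluids of finite mass in $\R^d$, with viscosity, quantum capillarity, or both. We prove that a global weak solution satisfying the energy inequality exists in every dimension, for all data such that $\sqrt{\rho_0}\in H^1$ and $\sqrt{\rho_0}u_0\in L^2$. No moment is needed, and in the inviscid case the data may be rotational. When $\rho_0$ has a finite second moment, we compute the leading term of the rescaled energy for large time. It follows that the rescaled density converges to a Gaussian strongly in $L^1$, at the optimal rate $(\log t)^{-1/2}$. This last result applies to the defocusing logarithmic Schr\"odinger equation.
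\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the system
\begin{equation}\label{main}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho=\frac{\eps^2}2\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)+\nu\Div(\rho\D u),
\end{aligned}\right.
\end{equation}
for a density $\rho\ge0$ and a velocity $u$ on $(0,\infty)\times\R^d$, $d\ge1$. Throughout, $\eps,\nu\ge0$ and $(\eps,\nu)\ne(0,0)$. We write $(\nabla u)_{ij}=\partial_ju_i$, take divergences row by row, and denote by $\D u$ and $\A u$ the symmetric and skew-symmetric parts of $\nabla u$.

Carles, Carrapatoso and Hillairet \cite{CCH} constructed global weak solutions when $\nu>0$, $d\le3$ and $\rho_0$ has a finite second moment. Since $\int\rho\log\rho$ has no sign, they work with rescaled unknowns, and they point out that the energy inequality for \eqref{main} is out of reach of their construction. Weak solutions on the torus, or with a nonzero density at infinity, are built in \cite{Ju,VY,AS,LV,AHS}. Global strong solutions with vacuum at infinity were recently obtained in \cite{GHL}, for $d=2,3$, $\eps=\nu$, and regular positive data. When $\nu=0$, the existence results of \cite{AM,CCH,Yu} require data which come from a wave function. Convex integration was used in \cite{DFM} to treat smooth periodic data, with the energy inequality for special data only.

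Set $\kappa=\eps^2/4$ and $v=\nabla\rho/\rho$, so that $\sqrt\rho\,v=2\nabla\sqrt\rho$. The capillary term is
\[
\kappa\Div(\rho\nabla v)=\kappa\nabla\Delta\rho-\kappa\Div(\rho v\otimes v).
\]
Fields such as $u$ and $v$ are only defined on $\{\rho>0\}$. The space $L^p(\rho)$ refers to $\rho\,\dd x$, or to $\rho\,\dd x\,\dd t$ on a bounded time interval. For $z\in L^2(\rho)$, we write $\nabla z\in L^2(\rho)$ if some matrix field in $L^2(\rho)$, denoted by $\nabla z$, satisfies $\nabla(\rho z)=\rho\nabla z+\rho z\otimes v$ in $\mathcal D'$. System \eqref{main} is homogeneous in $\rho$, so we normalize the mass and assume
\begin{equation}\label{data}
\sqrt{\rho_0}\in H^1(\R^d),\qquad \sqrt{\rho_0}\,u_0\in L^2(\R^d),\qquad \int\rho_0=1.
\end{equation}

\begin{definition}\label{def}
A \emph{flow} on $[0,T]$ is a solution $(\rho,u)$ of the continuity equation, of mass one, such that $\rho\in C([0,T];L^1)$, $\rho u\in C([0,T];\mathcal D')$ and $\sup_t\int\rho(|u|^2+|v|^2)<\infty$. A \emph{global weak solution} is a flow on every $[0,T]$, with $(\rho,\rho u)(0)=(\rho_0,\rho_0u_0)$ and with $\nabla u\in L^2(\rho)$ if $\nu>0$, such that
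\[
\partial_t(\rho u)+\Div(\rho u\otimes u+\kappa\rho v\otimes v)+\nabla\rho=\kappa\nabla\Delta\rho+\nu\Div(\rho\D u)\quad\text{in }\mathcal D'.
\]
\end{definition}

For a flow, we set
\[
K=\frac12\int\rho(|u|^2+\kappa|v|^2),\quad \cS(t)=\int_0^t\!\!\int\rho u\cdot v,\quad E=K+\cS,\quad D=\nu\int\rho|\D u|^2 .
\]
Let $S(\rho)=\int\rho\log\rho$. We will see that $S(\rho(t))=S(\rho_0)+\cS(t)$. Thus $E$ is the usual energy minus the constant $S(\rho_0)$, and it remains finite when $S(\rho_0)=-\infty$. The Bresch--Desjardins entropy \cite{BD} and its dissipation are
\[
E_{\rm BD}=\frac12\int\rho(|u+\nu v|^2+\kappa|v|^2)+\cS,\qquad D_{\rm BD}=\nu\int\rho(|\A u|^2+\kappa|\nabla v|^2+|v|^2).
\]

\begin{theorem}\label{th:ex}
Let $d\ge1$, $\eps,\nu\ge0$, $(\eps,\nu)\ne(0,0)$. For all data satisfying \eqref{data}, there is a global weak solution to \eqref{main} such that
\begin{equation}\label{EI}
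E(t)+\int_0^tD\le E(0)\quad\text{for all }t\ge0,
\end{equation}
and with the following additional properties.
\begin{itemize}
\item[(i)] If $\nu>0$, then $E(t)+\int_s^tD\le E(s)$ for almost all $s$ and all $t\ge s$, and
\begin{equation}\label{BD}
E_{\rm BD}(t)+\int_0^tD_{\rm BD}\le E_{\rm BD}(0)\quad\text{for all }t\ge0.
\end{equation}
\item[(ii)] If $\nu=0$, then $E(t)\le E(s)+e^{-s}$ for all $0\le s\le t$. If moreover $d=1$, then $E$ is constant.
\end{itemize}
\end{theorem}

The hypothesis is necessary in the class of Definition~\ref{def}. Compared with \cite[Theorem~1.3]{CCH}, we remove the conditions on the dimension, on the moment and on the viscosity, and we obtain the missing energy inequality.

We turn to large time. Let $\ddot\tau=1/\tau$, $\tau(0)=1/\sqrt2$, $\dot\tau(0)=0$. This is the function $\tau$ of \cite{CCH} divided by $\sqrt2$, and $\tau\sim t\sqrt{2\log t}$. With $R(t,y)=\tau^d\rho(t,\tau y)$ and $\Gamma(y)=(2\pi)^{-d/2}e^{-|y|^2/2}$, the rescaled energy is $\EE=\KK+H$, where
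\[
\KK=\frac12\int\rho\Big(\Big|u-\frac{\dot\tau}\tau x\Big|^2+\kappa|v|^2\Big),\qquad H=\int R\log\frac R\Gamma .
\]
In \cite{CCH18,CCH}, $\EE$ is shown to be bounded, and $R$ to converge to $\Gamma$ weakly in $L^1$.

\begin{theorem}\label{th:asy}
Assume \eqref{data} and $\int|x|^2\rho_0<\infty$, and let $P=\int\rho_0u_0$. Consider any global weak solution such that
\begin{equation}\label{SEI}
E(t)+\int_s^tD\le E(s)+e^{-s}\quad\text{for almost all $s$ and all }t\ge s.
\end{equation}
If $\eps=0$, assume also \eqref{BD}. Then, as $t\to\infty$,
\[
\EE(t)\log t\to\frac{|P|^2}4,\qquad \sqrt{2\log t}\,\big(R(t)-\Gamma\big)\to(P\cdot y)\,\Gamma\quad\text{in }L^1(\R^d).
\]
\end{theorem}

The solutions of Theorem~\ref{th:ex} satisfy these inequalities. The rate $(\log t)^{-1/2}$ is attained by every such solution with $P\neq0$.

Consider now the logarithmic Schr\"odinger equation
\begin{equation}\label{NLS}
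i\eps\partial_t\psi+\frac{\eps^2}2\Delta\psi=\psi\log|\psi|^2 .
\end{equation}
For $\psi_0\in H^1$ with $|x|\psi_0\in L^2$, it has a unique global solution \cite{CG}. The pair $\rho=|\psi|^2$, $\rho u=\eps\IM(\bar\psi\nabla\psi)$ is then a weak solution to \eqref{main} with $\nu=0$, and its energy is constant \cite[Proposition~1.7]{CCH}. Theorem~\ref{th:asy} gives at once:

\begin{corollary}
For such $\psi_0$ with $\|\psi_0\|_{L^2}=1$,
\[
\sqrt{\log t}\,\big\|\tau^d|\psi(t,\tau\,\cdot)|^2-\Gamma\big\|_{L^1}\to\frac{\eps}{\sqrt\pi}\Big|\IM\int\bar\psi_0\nabla\psi_0\Big|\quad\text{as }t\to\infty .
\]
\end{corollary}

Weak convergence is due to Carles and Gallagher \cite{CG}, and a rate in the distance $W_1$ to Ferriere \cite{Fe}. Strong convergence is stated as an open question in \cite[Remark~5.11]{Ca}.

We now describe the proofs. For $\nu>0$, we use a Galerkin scheme for J\"ungel's effective velocity \cite{Ju}, with a cubic drag as in \cite{VY}. Density-weighted averages turn its limit into a smooth approximate solution. Compactness comes from an estimate of Mellet--Vasseur type \cite{MV}, which we apply to $|u|^2+\kappa|v|^2$ rather than to $|u|^2$. It then holds for all $\eps$ and $\nu$, and replaces the renormalized solutions of \cite{LV}. Joint moments of a velocity and of the density gradient also appear in \cite{GHL2}, for strong solutions.

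For $\nu=0$ and $d\ge2$, we follow Chen, Vasseur and Yu \cite{CVY}: an inviscid limit is a subsolution, which one makes strict before applying convex integration. They reach a dense set of data for the isentropic Euler system. To keep the prescribed data, we restart the subsolution at times where it has a defect, an operation familiar from \cite{BFH}, and we average the results. Admissible solutions for every datum were very recently obtained for the incompressible Euler equations on the torus \cite{Eul}. Section~\ref{s:inv} is a counterpart of that result, and we claim no priority for the general strategy. In $\R^d$, one cannot add a constant to the stress, and we use instead translations in space and time whose amplitude is convex in time.

Theorem~\ref{th:asy} combines a duality estimate for the Fokker--Planck equation, in the spirit of \cite{Fe}, with a bound on the second time derivative of a transport cost. Such derivatives are used for damped Euler equations in \cite{CCT}; see also \cite{Se} for Brenier maps as test functions.

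\begin{remark}
We do not treat $\eps=\nu=0$, nor uniqueness. When $\nu=0$ and $d\ge2$, our solutions need not stay irrotational, and we prove that $E$ is monotone only up to the error in (ii). When $P=0$, we obtain $\|R-\Gamma\|_{L^1}=o((\log t)^{-1/2})$, but not the exact rate.
\end{remark}

\subsubsection*{Organization of the paper}
Section~\ref{s:pre} gathers three lemmas. Theorem~\ref{th:ex} is proved in Section~\ref{s:vis} for $\nu>0$, and in Section~\ref{s:inv} for $\nu=0$. Section~\ref{s:asy} contains the proof of Theorem~\ref{th:asy}.

\section{Averages, entropy and compactness}\label{s:pre}

Let $\langle z\rangle=\sqrt{1+|z|^2}$, let $G=c_de^{-\langle z\rangle}$ have integral one, and let $\tilde G=(1+\langle z\rangle)G$. We write $G_\delta=\delta^{-d}G(\cdot/\delta)$, and similarly $\tilde G_\delta$. Since $\nabla\tilde G=-zG$,
\begin{equation}\label{stein}
\int zG(z)\rho(x-\delta z)\,\dd z=-\delta\nabla(\tilde G_\delta*\rho)(x).
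\end{equation}
We define the density-weighted (Favre) averages by
\[
\rho_\delta=G_\delta*\rho,\qquad [f]=\frac{G_\delta*(\rho f)}{\rho_\delta},\qquad \Cov(f,g)=[f\otimes g]-[f]\otimes[g].
\]
If $(\rho,u)$ is a flow, so is $(\rho_\delta,[u])$. Since $|\nabla^kG|\le C_kG$, we have
\begin{equation}\label{der}
|\nabla^k(\rho_\delta[f])|\le C_k\delta^{-k}\rho_\delta[|f|],\qquad |\nabla^k\log\rho_\delta|\le C_k\delta^{-k}\quad(k\ge1).
\end{equation}
Convolving the definitions of $v$ and of $\nabla z$ with $G_\delta$ gives
\begin{equation}\label{grad}
\nabla\log\rho_\delta=[v],\qquad \nabla[z]=[\nabla z]+\Cov(z,v).
\end{equation}

\begin{lemma}\label{l:av}
We have $\|[f]\|_{L^p(\rho_\delta)}\le\|f\|_{L^p(\rho)}$ for $p\ge1$. As $\delta\to0$, $\sqrt{\rho_\delta}[f]\to\sqrt\rho f$ in $L^2$ if $f\in L^2(\rho)$. If $f\in L^p(\rho)$ and $g\in L^q(\rho)$, with $p,q<\infty$ and $1/m=1/p+1/q\le1$, then $\|\Cov(f,g)\|_{L^m(\rho_\delta)}\to0$.
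\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. By density, it reduces the others to bounded Lipschitz functions $f,g$. For these, $[f]-f$ and $\Cov(f,g)$ are bounded, and they are $O(\delta)$ in $L^1(\rho_\delta)$, because $\iint G_\delta(x-x')\rho(x')|f(x')-f(x)|\le C\delta$. Finally, $\sqrt{\rho_\delta}\to\sqrt\rho$ in $L^2$.
\end{proof}

For $\eta>0$, let $s_\eta(r)=r\log(1+r/\eta)$ and $S_\eta(\rho)=\int s_\eta(\rho)$. This is finite when $\sqrt\rho\in H^1$, by Sobolev embedding. Note that $rs_\eta''(r)=1-\eta^2/(r+\eta)^2\in[0,1]$, so $S_\eta$ is convex.

\begin{lemma}\label{l:ent}
For every flow,
\begin{gather}
S_\eta(\rho(t))-S_\eta(\rho(0))=\int_0^t\!\!\int\rho s''_\eta(\rho)\,\rho u\cdot v\ \underset{\eta\to0}\longrightarrow\ \cS(t),\label{ent1}\\
0\le S_\eta(\rho)-S_\eta(\rho_\delta)\le C\delta^2\int\rho|v|^2 .\label{ent2}
\end{gather}
In particular, $\cS(t)$ depends only on $\rho(0)$ and $\rho(t)$, and $S(\rho(t))=S(\rho(0))+\cS(t)$. Moreover, \eqref{ent2} holds for $S$ when $S(\rho)$ is finite.
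\end{lemma}

\begin{proof}
The equality in \eqref{ent1} holds for $(\rho_\delta,[u])$ by the chain rule. As $\delta\to0$, the right-hand side converges by Lemma~\ref{l:av}, and $S_\eta(\rho_\delta)\to S_\eta(\rho)$ by Jensen's inequality and Fatou's lemma. The limit in $\eta$ follows by dominated convergence.

By \eqref{stein}, $\partial_\delta\rho_\delta=\delta\Div(\tilde G_\delta*(\rho v))$. Hence, by the Cauchy--Schwarz inequality,
\[
\Big|\frac{\dd}{\dd\delta}S_\eta(\rho_\delta)\Big|\le\delta\int|[v]|\,|\tilde G_\delta*(\rho v)|\le\delta\Big(\int\frac{\tilde G^2}G\Big)^{1/2}\int\rho|v|^2 .
\]
Together with Jensen's inequality, this gives \eqref{ent2}. Finally, $S_\eta(\rho)+\log\eta$ decreases to $S(\rho)$ as $\eta\to0$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $(\rho_n,u_n)$ be flows on $[0,T]$ with $\sup_{n,t}\int\rho_n(|u_n|^2+|v_n|^2)<\infty$. Assume that $\rho_n(0)$ converges in $L^1$, and that the functions $t\mapsto\int\rho_nu_n\cdot\phi$ are equicontinuous for each $\phi$ in a dense subset of $C_0(\R^d)^d$. Then there is a flow $(\rho,u)$ such that, along a subsequence:
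\begin{itemize}
\item[(a)] $\rho_n\to\rho$ in $C([0,T];L^1)$ and, for every $t$, $\rho_n(u_n,v_n)(t)\rightharpoonup\rho(u,v)(t)$ in $L^1$ and $\cS_n(t)\to\cS(t)$.
\item[(b)] Let $z_n$ be a fixed linear combination of $u_n$ and $v_n$. Assume that $\|\nabla z_n\|_{L^2(\rho_n)}$ is bounded and that
\begin{equation}\label{UI}
\lim_{A\to\infty}\limsup_{n\to\infty}\iint_{|z_n|>A}\rho_n|z_n|^2=0 .
\end{equation}
Then $z_n\to z$ a.e.\ on $\{\rho>0\}$, $\sqrt{\rho_n}z_n\to\sqrt\rho z$ in $L^2$, $\nabla z\in L^2(\rho)$, and $\mathbf 1_{\rho>0}\sqrt{\rho_n}\nabla z_n\rightharpoonup\sqrt\rho\,\nabla z$ in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The densities are bounded in $W^{1,1}$ and equi-Lipschitz in time with values in $W^{-1,1}$. They are uniformly tight, since $\int_{|x|>2L}\rho_n(t)\le\int_{|x|>L}\rho_n(0)+C/L$. Ascoli's theorem gives the convergence of $\rho_n$, and that of $\rho_nu_n(t)$ as measures. Now $\sqrt{\rho_n(t)}$ converges in $L^2$ and $\sqrt{\rho_n}(u_n,v_n)(t)$ is bounded in $L^2$. So the weak limits in $L^1$ exist and have the stated form.

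For fixed $\delta$, $G_\delta*(\rho_nu_n)$ converges in $L^1$, while $\nabla\log(G_\delta*\rho_n)$ is bounded and converges pointwise. Thus the functional $\cS$ of the averaged flows converges. By Lemma~\ref{l:ent}, it differs from $\cS_n$ by $O(\delta^2)$, uniformly in $n$.

(b) The gradient $\nabla(\rho_nz_n)=\rho_n\nabla z_n+\rho_nz_n\otimes v_n$ is bounded in $L^1$, and $G_\delta*(\rho_nz_n)$ converges in $L^1$ for each $\delta$. Hence $\rho_nz_n\to\rho z$ in $L^1$, and we may assume that $z_n\to z$ a.e.\ on $\{\rho>0\}$. Then $\sqrt{\rho_n}F(z_n)\to\sqrt\rho F(z)$ in $L^2$ for every bounded continuous $F$, and \eqref{UI} allows $F(z)=z$. Since $\sqrt{\rho_n}v_n\rightharpoonup\sqrt\rho v$ in $L^2$, we can pass to the limit in the formula for $\nabla(\rho_nz_n)$.
\end{proof}

\section{Global weak solutions in the viscous case}\label{s:vis}

In this section $\nu>0$, and $\dd_t=\partial_t+u\cdot\nabla$. The gradient of the continuity equation reads
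\begin{equation}\label{veq}
\partial_t(\rho v)+\Div(\rho v\otimes u)=-\Div(\rho\nabla u^\top).
\end{equation}
If $\rho$ is smooth and positive, with $v$ and $\nabla v$ bounded, then $\int\rho|v|^4=-\int\rho\Div(|v|^2v)$. Hence, in any dimension,
\begin{equation}\label{L4}
\int\rho|v|^4\le(2+\sqrt d)^2\int\rho|\nabla v|^2 .
\end{equation}

\subsection{Construction of approximate solutions}

\begin{proposition}\label{p:app}
Let $\kappa,T,\theta>0$, and assume \eqref{data}. There are a flow $(\rho,u)$ on $[0,T]$, a symmetric matrix field $Q$ and a vector field $f$ with the following properties. The density is positive. The functions $\rho,u$ are smooth in $x$, and absolutely continuous in $t$ together with their space derivatives, locally uniformly in $x$. The fields $v,\nabla v$ are bounded, $u\in L^4(\rho)$, $\nabla u\in L^2(\rho)$ and $f\in L^{4/3}(\rho)$. Moreover,
\begin{gather}
\rho\,\dd_tu=\Div(\rho\Sigma)-\rho f,\qquad \Sigma=\nu\D u+\kappa\nabla v-I+Q,\label{app}\\
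\int_0^T\!\!\int\rho\big(|Q|^2+|f|(1+|v|)+(f\cdot u)_-\big)\le\theta,\label{small}
\end{gather}
and $(\sqrt\rho,\sqrt\rho u)(0)$ is within $\theta$ of $(\sqrt{\rho_0},\sqrt{\rho_0}u_0)$ in $H^1\times L^2$.
\end{proposition}

\begin{proof}
By density, we may assume that $u_0\in C_c^\infty$, and that $\sqrt{\rho_0}$ is the sum of a nonnegative function in $C_c^\infty$ and a positive multiple of $e^{-\langle x\rangle/2}$. Fix $0<c\le\nu/2$ such that $\kappa'=\kappa-c(\nu-c)>0$, and let $0<r<1$. We solve, for $\rho$ and $w=u+cv$,
\begin{equation}\label{drag}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho w)=c\Delta\rho,\\
&\partial_t(\rho w)+\Div(\rho w\otimes u)+\nabla\rho+r\rho|w|^2w=\Div\big(\rho((\nu-c)\D w+c\A w+\kappa'\nabla v)\big).
\end{aligned}\right.
\end{equation}
By \eqref{veq}, this is \eqref{main} with the additional force $-r\rho|w|^2w$.

\smallskip\noindent\emph{Step 1. Galerkin scheme.}
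Let $X_N\subset C_c^\infty(\R^d)^d$ be increasing finite-dimensional spaces, whose union is dense in $C_c^\infty(\R^d)^d$ for the $W^{1,\infty}$ norm. Given $w\in C([0,T];X_N)$, solve the first equation with datum $\rho_0$. The function $h=e^{\langle x\rangle}\rho$ satisfies a linear heat equation whose lower order coefficients are bounded with all their space derivatives. So $h$ is bounded with all its space derivatives, and depends on $w$ in a locally Lipschitz way. By the comparison principle, it has a positive lower bound which depends on $w$ only through $\int_0^T\|w\|_{X_N}$. In particular, $v$ and its space derivatives are bounded.

We add $w/N$ to the left-hand side of the second equation, and test it against $X_N$. We take for $w(0)$ the $L^2(\rho_0)$-projection of $u_0+cv_0$. The mass matrix is invertible, so the contraction principle yields a local solution. Test the second equation with $w$, and \eqref{veq} with $\kappa'v$. The terms $\kappa'\nabla v:\nabla w$ cancel, and we get
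\[
\frac{\dd}{\dd t}\frac12\int\rho(|w|^2+\kappa'|v|^2)+\int\rho\big(c|\nabla w|^2+c\kappa'|\nabla v|^2+r|w|^4\big)+\frac1N\int|w|^2\le\int\rho\Div w .
\]
The right-hand side is at most $\frac c2\int\rho|\nabla w|^2+\frac d{2c}$. With \eqref{L4}, we obtain
\begin{equation}\label{gal}
\sup_t\int\rho(|w|^2+|v|^2)+\iint\rho\big(|\nabla w|^2+|\nabla v|^2+|v|^4+r|w|^4\big)+\frac1N\iint|w|^2\le C_*,
\end{equation}
with $C_*$ independent of $N$ and $r$. For fixed $N$, the last term bounds $h$ from below, and the first one then bounds $w$ in $X_N$. The solution therefore exists on $[0,T]$.

\smallskip\noindent\emph{Step 2. Limit $N\to\infty$.}
For $\phi\in\bigcup X_N$, the time derivatives of $\int\rho w\cdot\phi$ and $\int\rho v\cdot\phi$ are bounded in $L^{4/3}(0,T)$ for large $N$. Lemma~\ref{l:comp} applies to $w$ and to $v$, since the quartic bounds imply \eqref{UI}. The cubic term converges in $L^1$: its truncations converge, and the region $|w|>A$ contributes $O(1/A)$. Finally, $w/N\to0$ in $L^2$. The limit is a flow which solves \eqref{drag} and satisfies \eqref{gal} without its last term.

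\smallskip\noindent\emph{Step 3. Averaging.}
We convolve the equation for $\rho u$ with $G_\delta$. By \eqref{grad}, the flow $(\rho_\delta,[u])$ solves \eqref{app} with
\[
Q=-\Cov(u,u)-\frac\nu2\big(\Cov(u,v)+\Cov(v,u)\big)-\kappa\Cov(v,v),\qquad f=r[|w|^2w].
\]
It has the required regularity, by the equations, \eqref{der}, \eqref{grad} and Lemma~\ref{l:av}. H\"older's inequality and \eqref{gal} give $\iint\rho_\delta|f|(1+|[v]|)\le Cr^{1/4}$, with $C$ independent of $r$ and $\delta$. Next,
\[
f\cdot[u]=r[|w|^4]-r\tr\Cov(|w|^2w,w)-cf\cdot[v].
\]
As $\delta\to0$, Lemma~\ref{l:av} shows that this covariance tends to zero in $L^1(\rho_\delta)$, that $Q$ tends to zero in $L^2(\rho_\delta)$, and that the initial data converge. We choose $r$ small, and then $\delta$ small.
\end{proof}

\subsection{Uniform estimates}

Let $(\rho_n,u_n)$ be given by Proposition~\ref{p:app} with $T=n$, $\theta=n^{-2}$, and $\kappa$ replaced by $\kappa_n=\kappa+1/n$. We fix a time interval $[0,T]$ and omit the index $n$ on the unknowns.

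Let $e=\frac12(|u|^2+\kappa_n|v|^2)$. From \eqref{veq} and \eqref{app},
\begin{equation}\label{loc}
\rho\,\dd_te=\Div(\rho\mathcal J)+\rho\mathcal P,
\end{equation}
where
\[
\mathcal J=\Sigma^\top u-\kappa_n(v\cdot\nabla)u,\qquad \mathcal P=\Div u-\nu|\D u|^2-Q:\D u-f\cdot u .
\]
We also have $\rho\,\dd_t(u+\nu v)=\Div(\rho(\nu\A u+\kappa_n\nabla v-I+Q))-\rho f$. We integrate \eqref{loc}, and we test the last equation with $u+\nu v$ and \eqref{veq} with $\kappa_nv$. All fluxes are integrable, so
\begin{align*}
E_n(t)+\int_s^tD_n&=E_n(s)-\int_s^t\!\!\int\rho\,(Q:\D u+f\cdot u),\\
E_{{\rm BD},n}(t)+\int_0^tD_{{\rm BD},n}&=E_{{\rm BD},n}(0)-\int_0^t\!\!\int\rho\,\big(Q:\nabla(u+\nu v)+f\cdot(u+\nu v)\big).
\end{align*}
Now $|\cS_n(t)|=|\int_0^t\!\int\rho\Div u|\le\frac14\int_0^tD_n+Ct$. By \eqref{small}, $\|Q\|_{L^2(\rho)}\le\sqrt{\kappa_n/n}$. Adding the two identities, we deduce
\begin{equation}\label{unif}
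\sup_{t\le T}\int\rho(|u|^2+|v|^2)+\int_0^T\!\!\int\rho(|\nabla u|^2+\kappa_n|\nabla v|^2)\le C_T .
\end{equation}
It follows that the contributions of $Q$ and $f$ to both right-hand sides are bounded above by $o(1)$.

\begin{lemma}\label{l:MV}
We have $\displaystyle\lim_{A\to\infty}\limsup_{n\to\infty}\,\sup_{t\le T}\int_{e_n>A}\rho_ne_n=0$.
\end{lemma}

\begin{proof}
For $A\ge2$, take a convex function $\Phi\in C^2$ with $\Phi=0$ on $[0,A]$, $\Phi'=1$ on $[A^2,\infty)$, and $e\Phi''(e)\le2/\log A$. Multiplying \eqref{loc} by $\Phi'(e)$ gives
\[
\frac{\dd}{\dd t}\int\rho\Phi(e)=-\int\rho\Phi''(e)\nabla e\cdot\mathcal J+\int\rho\Phi'(e)\mathcal P .
\]
Both $|\nabla e|$ and $|\mathcal J|$ are bounded by $C\sqrt e\,(1+|\nabla u|+\sqrt{\kappa_n}|\nabla v|+|Q|)$, with $C$ independent of $n$. Also, $\mathcal P\le C+C|Q|^2+(f\cdot u)_-$ and $\int\rho\Phi'(e)\le C_T/A$. Since $(e-A^2)_+\le\Phi(e)\le(e-A)_+$, estimates \eqref{small} and \eqref{unif} yield
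\[
\sup_{t\le T}\int\rho(e-A^2)_+\le\int(\rho e-A\rho)_+(0)+\frac{C_T}{\log A}+o(1).
\]
At $t=0$, $\rho_n$ and $\rho_ne_n$ converge in $L^1$, and the limit of $\rho_ne_n$ vanishes on $\{\rho_0=0\}$. So the first term on the right tends to zero as $n\to\infty$ and then $A\to\infty$. We conclude with $e\mathbf 1_{e>2A^2}\le2(e-A^2)_+$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ex} for $\nu>0$}

By \eqref{app}, \eqref{small} and \eqref{unif}, Lemma~\ref{l:comp} applies on every $[0,T]$, and we extract a diagonal subsequence. By Lemma~\ref{l:MV}, part (b) applies to $u_n$, and also to $v_n$ if $\eps>0$. If $\eps=0$, then $\kappa_n\int\rho_n|v_n|^2\to0$. In both cases, $\rho_n(u_n\otimes u_n+\kappa_nv_n\otimes v_n)$ converges in $L^1((0,T)\times\R^d)$, and $\rho_n\D u_n\rightharpoonup\rho\D u$. The limit is therefore a global weak solution.

Along a further subsequence, $E_n(s)\to E(s)$ for almost every $s$. At $s=0$, both $E_n$ and $E_{{\rm BD},n}$ converge. For every $t$, $\cS_n(t)\to\cS(t)$, and the other terms on the left of the two identities above are lower semicontinuous. This proves \eqref{EI} and (i).\qed

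\begin{remark}
The approximate solutions satisfy $\partial_t\sqrt\rho+\Div(\sqrt\rho u)=\frac12\sqrt\rho\Div u$. By \eqref{L4} and \eqref{unif}, $\eps\nabla^2\sqrt{\rho_n}$ is bounded in $L^2$ and $\sqrt\eps\nabla\rho_n^{1/4}$ in $L^4$. So the equation for $\sqrt\rho$ and the regularity required in \cite{CCH} hold as well, with $\mathbb T_N$ the weak limit of $\sqrt{\rho_n}\nabla u_n$.
\end{remark}

\section{Global weak solutions in the inviscid case}\label{s:inv}

In this section $\nu=0$ and $\kappa>0$. Since $|\dot\cS|\le K/\sqrt\kappa$, the inequality $E\le E(0)$ implies
\begin{equation}\label{gron}
K(t)\le K(0)e^{t/\sqrt\kappa}.
\end{equation}
Along a flow, $K$ is lower semicontinuous in time and $\cS$ is continuous. An upper bound on $E$ at almost every time therefore holds at every time.

\subsection{Subsolutions}

A \emph{subsolution} is a flow together with a \emph{defect} $\RR(t)$, such that
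\[
\partial_t(\rho u)+\Div\F=0,\qquad \F=\M+\rho I-\kappa\nabla^2\rho,\qquad \M=\rho(u\otimes u+\kappa v\otimes v)+\RR .
\]
Here $\RR(t)$ is a measure with values in nonnegative symmetric matrices, weakly measurable and bounded in $t$. The total energy is $\bar E=\frac12\int\tr\M+\cS=E+\frac12\int\tr\RR$.

The equations are linear in $(\rho,\rho u,\M)$, and we will take averages in these variables. By convexity of $(\rho,m)\mapsto(m\cdot\xi)^2/\rho$, the defect of an average is at least the average of the defects. By \eqref{ent1}, the convexity of $S_\eta$ and its translation invariance, the value of $\cS$ for an average is at most the average of the values, provided the initial density is common to all terms.

We use the following form of the convex integration of De Lellis and Sz\'ekelyhidi.

\begin{proposition}[{\cite[Sections 2 and 3]{CVY}}]\label{p:ci}
Let $d\ge2$ and let $O\subset\R^{1+d}$ be a bounded open box. Let $\rho>0$, $m$ and $\RR=\RR^\top>0$ be continuous on $\overline O$. There are bounded fields $\tilde m$, $\tilde U$, vanishing outside $O$, with $\tilde U$ symmetric and traceless, such that $\Div\tilde m=0$ and $\partial_t\tilde m+\Div\tilde U=0$ in $\mathcal D'(\R^{1+d})$, and
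\[
\mathfrak S:=\frac{m\otimes m}\rho+\RR+\tilde U-\frac{(m+\tilde m)\otimes(m+\tilde m)}\rho=0\quad\text{a.e.\ in }O .
\]
\end{proposition}

We recall the argument, which works for all $d\ge2$. Consider the solutions in $C_c^\infty(O)$ of the linear system for which $\mathfrak S>0$ on $\overline O$. Freeze the coefficients on small cubes, and rescale $m$ and $t$ by $\sqrt\rho$. The condition $\mathfrak S>0$ then describes the interior of the convex hull in \cite[Lemma~3]{DLS}. The localized plane waves of \cite{DLS} give weakly null perturbations which preserve it, with squared $L^2$ norm at least $c\int_O(\tr\mathfrak S)^2$. On the weak-$*$ closure of this class we have $\mathfrak S\ge0$, and Baire's theorem gives $\tr\mathfrak S=0$ on a residual set.

\subsection{Dimension $d\ge2$}

\begin{proposition}\label{p:unit}
Let $d\ge2$ and assume \eqref{data}. There is a weak solution on $[0,1]$ with $E(t)\le E(0)$ for all $t\in[0,1]$.
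\end{proposition}

\begin{proof}
\emph{Step 1. Vanishing viscosity.}
Take the solutions of Section~\ref{s:vis} with viscosity $1/n$. By \eqref{EI} and \eqref{gron}, Lemma~\ref{l:comp}(a) applies on $[0,2]$, and the viscous stress tends to zero in $L^1$. Let $\M$ be a weak-$*$ limit of $\rho_n(u_n\otimes u_n+\kappa v_n\otimes v_n)$. By lower semicontinuity, we obtain a subsolution on $[0,2]$ with $\bar E\le E(0)$ almost everywhere.

Let $T_*\in[0,2]$ be the largest time such that $\RR=0$ a.e.\ on $(0,T_*)$. If $T_*\ge1$, we are done, so we assume $T_*<1$. None of the following steps changes the subsolution on $[0,T_*]$.

\smallskip\noindent\emph{Step 2. Restarting.}
There are times $t_k\in(T_*,2)$, $t_k\to T_*$, such that $\alpha_k=E(0)-E(t_k)>0$. The state at time $t_k$ satisfies \eqref{data}. We keep the subsolution on $[0,t_k]$, and continue it by applying Step 1 to this state. The result satisfies $\bar E\le E(0)-\alpha_k\mathbf 1_{t>t_k}$, and its bounds are uniform in $k$ by \eqref{gron}. The average of these subsolutions with weights $2^{-k}$, $k\ge1$, satisfies
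\[
\bar E(t)\le E(0)-\alpha(t),\qquad \alpha(t)=\sum_{k\ge1}2^{-k}\alpha_k\mathbf 1_{t>t_k}.
\]
The function $\alpha$ is nondecreasing, and positive on $(T_*,2]$.

\smallskip\noindent\emph{Step 3. Translations in space.}
Call \emph{amplitude} a function $\ell\in C^2([0,2])$ which vanishes on $[0,T_*]$ and satisfies $\ddot\ell>0$ on $(T_*,2]$. If $\zeta$ is bounded, nondecreasing and positive on $(T_*,2]$, there is an amplitude with $\ell,\dot\ell,\ddot\ell\le\zeta$: take $\ddot\ell=\frac18\int_{T_*}^t\zeta$.

For $z\in\R^d$, translate the subsolution by $\ell(t)z$ and add $\dot\ell(t)z$ to its velocity. This gives a subsolution with the external force $\ddot\ell z\rho(t,x-\ell z)$. Now average with respect to $G(z)\dd z$. By \eqref{stein}, the averaged force is $-\nabla(\ell\ddot\ell\,\tilde G_\ell*\rho)$, so we can absorb it by adding $\ell\ddot\ell(\tilde G_\ell*\rho)I$ to $\M$. Since $G$ is even, $\bar E$ increases by at most $C(\dot\ell^2+\ell\ddot\ell)$.

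We choose $\ell$ so that this is at most $\alpha/2$, and we rename the new subsolution $(\rho,u,\RR)$. For $t>T_*$, it satisfies $\rho>0$ and, by $\tilde G\ge G$ and \eqref{der},
\begin{equation}\label{strict}
\bar E\le E(0)-\alpha/2,\qquad \RR\ge\ell\ddot\ell\,\rho I,\qquad |\nabla v|\le C\ell^{-2}.
\end{equation}
Moreover, $\rho$, $\rho u$, $\F$ and their space derivatives are bounded for $t$ away from $T_*$.

\smallskip\noindent\emph{Step 4. Translations in time.}
The flux is not yet continuous in time. Let $\beta$ be another amplitude, with $\dot\beta\le1/2$. For $t\in[0,1]$ and $\omega\in[-1,1]$, set
\[
t_\omega=t+\beta(t)\omega,\qquad \mu=1+\dot\beta(t)\omega,\qquad g=\mu^2+\beta(t)\ddot\beta(t)\frac{1-\omega^2}4,\qquad p(\omega)=\frac34(1-\omega^2).
\]
For $t>T_*$, we have $(t+T_*)/2\le t_\omega\le2$. Define
\[
\hat\rho(t)=\int\rho(t_\omega)\,p\,\dd\omega,\qquad \hat m(t)=\int\mu\,(\rho u)(t_\omega)\,p\,\dd\omega,\qquad \hat\F(t)=\int g\,\F(t_\omega)\,p\,\dd\omega .
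\]
Then $\partial_t\hat\rho+\Div\hat m=0$. Since $\omega p=-\partial_\omega(\frac{1-\omega^2}4p)$, an integration by parts in $\omega$ gives
\[
\int\omega\,(\rho u)(t_\omega)\,p\,\dd\omega=-\beta\Div\int\frac{1-\omega^2}4\,\F(t_\omega)\,p\,\dd\omega ,
\]
and therefore $\partial_t\hat m+\Div\hat\F=0$.

We have $\F=\rho u\otimes u+\RR+\rho(I-\kappa\nabla v)$. Hence $g\F$ is the flux associated with the density $\rho$, the velocity $\mu u$ and the defect
\[
(g-\mu^2)\rho u\otimes u+g\RR+(g-1)\rho(I-\kappa\nabla v).
\]
Here $g\ge\mu^2\ge1/4$ and $|g-1|\le C(\dot\beta+\beta\ddot\beta)$. By \eqref{strict}, this defect is positive definite as soon as $|g-1|$ is below a positive nondecreasing function of $t\in(T_*,1]$.

The corresponding tensor $\M$ is $g\M+(g-1)(\rho I-\kappa\nabla^2\rho)$. The total energy of the average at time $t>T_*$ is thus at most
\[
E(0)-\frac12\alpha\Big(\frac{t+T_*}2\Big)+C(\dot\beta+\beta\ddot\beta)(t).
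\]
For a small enough amplitude $\beta$, we obtain a subsolution on $[0,1]$ with $\bar E\le E(0)$, whose defect $\hat\RR$ is positive definite for $t>T_*$. The fields $\hat\rho,\hat m,\hat\RR$ are continuous on $(T_*,1]\times\R^d$, since for $t>T_*$ the averages are integrals in time against continuous kernels.

\smallskip\noindent\emph{Step 5. Convex integration.}
Up to a null set, we split $(T_*,1)\times\R^d$ into countably many open boxes, each at a positive distance from $\{t=T_*\}$. We apply Proposition~\ref{p:ci} on each of them. Taking traces gives
\begin{equation}\label{trace}
|\hat m+\tilde m|^2/\hat\rho=|\hat m|^2/\hat\rho+\tr\hat\RR .
\end{equation}
So the sums of the fields $\tilde m$ and $\tilde U$ converge in $L^1(\R^{1+d})$, and they still solve the linear system. In particular, $\tilde m$ is continuous in time with values in $\mathcal D'$, and it vanishes for $t\le T_*$.

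The pair $(\hat\rho,\hat m+\tilde m)$ is then a weak solution with the prescribed data. By \eqref{trace}, and because $\cS$ depends only on the density, its energy equals the total energy of the subsolution for almost every $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex} for $\nu=0$, $d\ge2$]
Let $s_0=0$. Given the solution on $[0,s_k]$, continue it to $[s_k,s_k+1]$ by Proposition~\ref{p:unit}. Stop at the first time $s_{k+1}$ at which $E\le E(s_k)-e^{-s_k-1}$, or at $s_{k+1}=s_k+1$ if there is no such time. By lower semicontinuity, $s_{k+1}$ is well defined and larger than $s_k$.

By \eqref{gron}, $E$ is bounded below on bounded time intervals, so $s_k\to\infty$. If $s_k\le s<s_{k+1}$ and $t\ge s$, then $E(t)\le E(s_k)\le E(s)+e^{-s}$. This gives \eqref{EI} and (ii).
\end{proof}

\subsection{Dimension one}

All data come from a wave function, as in \cite{AMZ}. Indeed, take smooth positive approximations of the data as in the proof of Proposition~\ref{p:app}. The functions $\sqrt{\rho_{0,n}}\exp(\frac i\eps\int_0^xu_{0,n})$ are bounded in $H^1(\R)$. Any weak limit $\psi_0$ satisfies $|\psi_0|^2=\rho_0$ and $\eps\IM(\bar\psi_0\partial_x\psi_0)=\rho_0u_0$. Recall also that $\rho(u^2+\kappa v^2)=\eps^2|\partial_x\psi|^2$ for $\psi\in H^1$ \cite{AM}.

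Solutions of \eqref{NLS} satisfy $\|\psi(t)-\tilde\psi(t)\|_{L^2}\le e^{C|t|}\|\psi(0)-\tilde\psi(0)\|_{L^2}$, see \cite{CG}. So the solution map extends to a group on $L^2$. Approximate $\psi_0$ in $H^1$ by functions in $C_c^\infty$ of mass one. The corresponding solutions $\psi_n$ give weak solutions to \eqref{main} with constant energy. By \eqref{gron} and Lemma~\ref{l:comp}(a), their limit $\psi$ satisfies $K(t)+\cS(t)\le K(0)$.

The same argument applies to the datum $\bar\psi(t)$, whose orbit is $\bar\psi(t-\cdot)$. It gives $K(0)-\cS(t)\le K(t)$. Hence $E$ is constant and $K_n(t)\to K(t)$, so that $\psi_n(t)\to\psi(t)$ in $H^1$ for every $t$. The flux $\eps^2|\partial_x\psi_n|^2$ then converges in $L^1((0,T)\times\R)$, and the limit is a weak solution. This completes the proof of Theorem~\ref{th:ex}.\qed

\section{Large time behavior}\label{s:asy}

We work under the hypotheses of Theorem~\ref{th:asy}. Constants may depend on the solution, but not on the times $b,\beta,B,B_0$ below. We denote by $W_2$ the quadratic Wasserstein distance, and we use Talagrand's inequality $W_2^2(R,\Gamma)\le2H$ \cite[Chapter~9]{Vi}.

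\subsection{The rescaled equations}

Testing the continuity equation with cut-offs of $|x|^2$ shows that $\int|x|^2\rho$ is locally bounded in time. Thus $S(\rho(t))$ is finite. By cut-off, we may also use scalar test functions $f$ with bounded derivatives of order $\ge2$, and vector test functions $\phi$ with bounded derivatives of order $\ge1$. In particular, $\int\rho u=P$ and $\bar x(t):=\int x\rho=\bar x(0)+tP$.

We take $b=\dot\tau(t)$ as the time variable, and write ${}'=\dd/\dd b=\tau\,\dd/\dd t$. Then $\tau=e^{b^2/2}/\sqrt2$, $b^2\sim2\log t$ and $\tau\sim tb$.

We first reduce to centered solutions. The pair $(\rho,u-P)(t,x+\bar x(t))$ satisfies the same hypotheses, with zero momentum and zero center of mass. If $\EE^c$ is its rescaled energy and $\bar y=\bar x/\tau$, then
\[
\EE=\EE^c+\tfrac12|\bar y|^2+\tfrac12|P-b\bar y|^2,\qquad \|R-\Gamma(\cdot-\bar y)\|_{L^1}^2\le2\EE^c,
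\]
by the Csisz\'ar--Kullback inequality. Since $\tau-t\dot\tau=\tau(0)-\int_0^ts\,\dd s/\tau(s)=O(t/b)$, we have $b\bar y=P+O(b^{-2})$. Theorem~\ref{th:asy} therefore follows from $\EE^c=o(b^{-2})$. From now on, we assume $P=\bar x=0$.

Evaluate $u$, $v$ and $\D u$ at $(t,\tau y)$, and let $V=u-by$. Then $\int RV=0$, and \eqref{main} becomes
\begin{equation}\label{resc}
\begin{aligned}
\Big(\int Rf\Big)'&=\int RV\cdot\nabla f,\\
\Big(\int RV\cdot\phi\Big)'+b\int RV\cdot\phi&=\int R(\Div\phi-y\cdot\phi)+\int\Pi:\nabla\phi+\frac\kappa\tau\int Rv\cdot\nabla\Div\phi,
\end{aligned}
\end{equation}
where $\Pi=R(V\otimes V+\kappa v\otimes v-\nu\D u)$ satisfies $\|\Pi\|_{L^1}\le2\KK+\sqrt{\nu D}$. For $q=\frac12\int|y|^2R-\frac d2$, this gives
\begin{equation}\label{vir}
q''+bq'+2q=2\KK-\nu\int\rho\Div u .
\end{equation}
We have
\[
K=\KK+bq'+b^2(q+d/2),\qquad H=S(\rho)+d\log\tau-S(\Gamma)+q .
\]
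So $\EE-E=-bq'+(1-b^2)q$ up to a constant, and \eqref{vir} yields
\[
(\EE-E)'=-2b\KK+\nu b\int\rho\Div u\le-2b\KK+\frac12\tau D+\frac{d\nu b^2}{2\tau}.
\]
Introduce the nonincreasing function
\[
\GG(B)=\sup_{b\ge B}\EE(b)+\int_B^\infty(b\KK+\tau D)\,\dd b .
\]
Since $\dd t=\tau\,\dd b$, the last inequality and \eqref{SEI} give
\begin{equation}\label{mono}
\GG(\beta)\le3\EE(\beta)+Ce^{-\beta}\quad\text{for almost every }\beta .
\end{equation}
In particular, $\GG$ is bounded, and so is $q$ by Talagrand's inequality.

If $\eps>0$, then $\int\rho|v|^2\le C\KK$. If $\eps=0$, then \eqref{BD} and $-\cS\le d\log\tau+C$ give $\int_0^t\!\int\rho|v|^2\le C(1+b^2)$. In both cases, for $B\ge1$,
\begin{equation}\label{fish}
\int_B^{4B}\!\!\int\rho|v|^2\,\dd x\,\dd b\le C\int_B^{4B}\KK\,\dd b+Ce^{-B}.
\end{equation}

\subsection{From the Wasserstein distance to the energy}

Let $W=\frac12W_2^2(R,\Gamma)$.

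\begin{proposition}\label{p:nl}
For $B\ge1$,
\[
\GG(3B)\le\frac CB\int_B^{4B}W\,\dd b+\frac C{\sqrt B}\,\GG(B)+Ce^{-B/8}.
\]
\end{proposition}

\begin{proof}
Using \eqref{der}, fix $\delta\ge1$, depending only on $d$ and $\kappa$, such that $\kappa|\nabla^2\rho_\delta|\le\rho_\delta/4$. Let $L=\sqrt B$, and let $\Gamma_L$ be the normalized restriction of $\Gamma$ to $\{|z|\le L\}$. Then
\begin{equation}\label{trunc}
|S(\Gamma_L)-S(\Gamma)|+W_2(\Gamma_L,\Gamma)\le Ce^{-B/8}.
\end{equation}
Let $\CC(t)$ be the maximum of $\int x\cdot z\,\dd\pi$ over all couplings $\pi$ of $\rho_\delta(t)$ and $\Gamma_L$. By the theorems of Brenier and McCann \cite[Theorems~2.12 and~4.8]{Vi}, it is attained by $z=\nabla\varphi_t(x)$, where $\varphi_t$ is convex and $L$-Lipschitz, and
\begin{equation}\label{MA}
\rho_\delta=\Gamma_L(\nabla\varphi_t)\det\nabla^2_{\rm ac}\varphi_t\quad\text{a.e.}
\end{equation}
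Here $\nabla_{\rm ac}^2\varphi_t$ is the absolutely continuous part of the nonnegative measure $\nabla^2\varphi_t$.

\smallskip\noindent\emph{Step 1. Second derivative of $\CC$.}
Convolving \eqref{main} with $G_\delta$ gives $\rho_\delta(\partial_t+[u]\cdot\nabla)[u]=-\Div\Theta$, where
\[
\Theta=\rho_\delta\big(\Cov(u,u)+\kappa[v\otimes v]+I-\nu[\D u]\big)-\kappa\nabla^2\rho_\delta .
\]
By \eqref{der},
\begin{equation}\label{theta}
|\Theta|+|\nabla\Theta|\le C\,G_\delta*\big(\rho(1+|u|^2+|v|^2+\nu|\D u|)\big),
\end{equation}
and the right-hand side is integrable on $(0,T)\times\R^d$ for every $T$.

The field $[u]$ is locally Lipschitz in $x$ and belongs to $L^1(\rho_\delta)$. By \cite[Proposition~8.1.8]{AGS}, its characteristics $X_t$ are globally defined for almost every starting point, and they push $\rho_\delta(0)$ forward to $\rho_\delta(t)$. We regard $X_t$ as a random variable on $(\R^d,\rho_\delta(0)\dd x)$. Then $\ddot X_t=-(\Div\Theta/\rho_\delta)(t,X_t)$ belongs to $L^1_{\rm loc}(\dd t;L^1)$.

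The variable $Z_t=\nabla\varphi_t(X_t)$ has law $\Gamma_L$. Hence $\CC(t\pm h)\ge\mathbb E(X_{t\pm h}\cdot Z_t)$, with equality for $h=0$, and
\[
\CC(t+h)+\CC(t-h)-2\CC(t)\ge\mathbb E\big((X_{t+h}+X_{t-h}-2X_t)\cdot Z_t\big).
\]
We divide by $h^2$ and let $h\to0$. Since $|Z_t|\le L$, we obtain, in the sense of distributions,
\begin{equation}\label{second}
\ddot\CC\ge-\int\Div\Theta\cdot\nabla\varphi_t\,\dd x=\int\Theta:\dd\nabla^2\varphi_t .
\end{equation}
The integration by parts is justified by \eqref{theta} and by the bound
\begin{equation}\label{hess}
|G_\delta*\nabla^2\varphi_t|=|\nabla G_\delta*\nabla\varphi_t|\le CL .
\end{equation}

\smallskip\noindent\emph{Step 2. Lower bound.}
Write $\nu\D u=F_1+F_2$, where $F_1=\nu\D u\,\mathbf 1_{\nu|\D u|\le1/4}$. Then $\int\rho|F_2|\le4\nu D$. By \eqref{hess}, the contribution of $F_2$ to \eqref{second} is at most $CLD$ in absolute value.

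Let $N=[F_1]+\kappa\nabla^2\rho_\delta/\rho_\delta$. Then $|N|\le1/2$ and $\Theta\ge\rho_\delta(I-N-[F_2])$. Since $|\nabla^2\rho_\delta|\le C\rho_\delta[|v|]$ and $\int\Delta\rho_\delta=0$, we have
\[
\int\rho_\delta|N|^2\le C(\KK+D),\qquad\Big|\int\rho_\delta\tr N\Big|\le C\sqrt D\le C(\tau D+\tau^{-1}).
\]
As $I-N\ge0$, we may discard the singular part of $\nabla^2\varphi_t$. For a positive definite matrix $A$,
\[
(I-N):A\ge d+\log\det\big((I-N)A\big)\ge d+\log\det A-\tr N-|N|^2 .
\]
We take $A=\tau\nabla^2_{\rm ac}\varphi_t$ and use \eqref{MA}. This gives
\[
\tau\ddot\CC\ge d+d\log\tau+S(\rho_\delta)-S(\Gamma_L)-C(\KK+L\tau D+\tau^{-1}).
\]
By \eqref{ent2} and \eqref{trunc}, we deduce that, for $B<b<4B$,
\begin{equation}\label{low}
\tau\ddot\CC\ge d+H-q-C\Xi,\qquad \Xi=\KK+L\tau D+\int\rho|v|^2+e^{-B/8}.
\end{equation}

\smallskip\noindent\emph{Step 3. Conclusion.}
With $c=\CC/\tau$, we have $\tau\ddot\CC=c''+(bc)'$. Let $\tilde W=q+d-c$. From \eqref{vir} and \eqref{low},
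\[
\tilde W''+(b\tilde W)'+H\le C\Xi\quad\text{in }\mathcal D'(B,4B).
\]
The maximal correlation between $R$ and $\Gamma$ equals $q+d-W$. Maximal correlations are Lipschitz for $W_2$ when second moments are bounded. Hence
\[
|\tilde W-W|\le C\big(\delta/\tau+W_2(\Gamma_L,\Gamma)\big)\le Ce^{-B/8}.
\]
We test the differential inequality with $\chi(b/B)$, where $0\le\chi\in C_c^\infty(1,4)$ and $\chi=1$ on $[2,3]$. The function $(\partial_b^2-b\partial_b)\chi(b/B)$ is bounded uniformly in $B\ge1$. Using \eqref{fish}, we get
\[
\int_{2B}^{3B}\EE\,\dd b\le C\int_B^{4B}W\,\dd b+C\sqrt B\,\GG(B)+CBe^{-B/8}.
\]
It remains to average \eqref{mono} over $\beta\in(2B,3B)$.
\end{proof}

\subsection{Comparison with the Fokker--Planck equation}

We need the following comparison between Wasserstein and Zolotarev distances, for which we refer to \cite{BB}:
\begin{equation}\label{zol}
W_2^2(\mu_1,\mu_2)\le4\sup\Big\{\int f\,\dd(\mu_1-\mu_2)\ :\ -I\le\nabla^2f\le I\Big\}.
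\end{equation}
Here is a short proof. An optimal plan is carried by the graph of the subdifferential of a convex function $\varphi$. The map $p=({\rm Id}+\partial\varphi)^{-1}$ is a monotone $1$-Lipschitz gradient. Define $f$ by $\nabla f(x)=2p(2x)-2x$. Then $-2I\le\nabla^2f\le2I$, and $\nabla f(\frac{y+z}2)=y-z$ for $z\in\partial\varphi(y)$. Taylor's formula at the midpoint gives $f(y)-f(z)\ge\frac12|y-z|^2$, and we integrate against the plan. By mollification, we may restrict the supremum to functions whose derivatives of order $\ge2$ are bounded.

For $1\le B_0\le\beta$, let $\bar R(\beta)$ be the law of $\lambda Y+\sqrt{1-\lambda^2}Z$, where $\lambda=B_0/\beta$ and $Y,Z$ are independent, with laws $R(B_0)$ and $\Gamma$. For fixed $B_0$,
\begin{equation}\label{OU}
W_2(\bar R(\beta),\Gamma)=o(1/\beta)\quad\text{as }\beta\to\infty .
\end{equation}
Indeed, replace the centered variable $Y$ by a bounded centered variable $\tilde Y$. This changes the distance by at most $\lambda\|Y-\tilde Y\|_{L^2}$, and $\|Y-\tilde Y\|_{L^2}$ can be made arbitrarily small. The new law has density $\mathbb E(1+\lambda y\cdot\tilde Y)+O(\lambda^2)=1+O(\lambda^2)$ with respect to $\Gamma$, the remainder being measured in $L^2(\Gamma)$. Its relative entropy is thus $O(\lambda^4)$, and Talagrand's inequality gives \eqref{OU}.

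\begin{proposition}\label{p:lin}
For $B\ge B_0\ge1$,
\[
B\int_B^{4B}W_2^2(R(\beta),\bar R(\beta))\,\dd\beta\le CB_0\sqrt{\KK(B_0)}+C\int_{B_0}^{4B}\big(b\KK+b\sqrt D+\sqrt\KK\big)\dd b .
\]
\end{proposition}

\begin{proof}
Fix $\beta\ge B_0$ and a smooth function $f$ as in \eqref{zol}. For $B_0\le b\le\beta$, let
\[
f_b(y)=\int f\Big(\frac b\beta y+\sqrt{1-\frac{b^2}{\beta^2}}\,z\Big)\Gamma(z)\,\dd z .
\]
Then $b\,\partial_bf_b=-\Delta f_b+y\cdot\nabla f_b$, and
\[
|\nabla^2f_b|\le C\frac{b^2}{\beta^2},\qquad|\nabla^3f_b|\le C\frac{b^3}{\beta^3}\Big(1-\frac b\beta\Big)^{-1/2}.
\]
Let $\mathcal Y(b)=\int Rf_b+\frac1b\int RV\cdot\nabla f_b$. From \eqref{resc},
\[
\mathcal Y'=\frac1b\int\Pi:\nabla^2f_b-\frac1{b^2}\int RV\cdot(\nabla\Delta f_b-\nabla^2f_b\,y)+\frac\kappa{b\tau}\int Rv\cdot\nabla\Delta f_b .
\]
Since $\int|y|^2R$ and $b/\tau$ are bounded,
\[
\beta^2|\mathcal Y'|\le C\Big(b\KK+b\sqrt D+\Big(1-\frac b\beta\Big)^{-1/2}\sqrt\KK\Big).
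\]
Since $\int RV=0$, we may subtract $\nabla f_b(0)$ in the second term of $\mathcal Y$. This term is therefore bounded by $Cb\beta^{-2}\sqrt{\KK(b)}$. Finally, $f_\beta=f$ and $\int R(B_0)f_{B_0}=\int\bar R(\beta)f$. We integrate in $b$ and use \eqref{zol}:
\[
\beta^2W_2^2(R(\beta),\bar R(\beta))\le C\beta\sqrt{\KK(\beta)}+CB_0\sqrt{\KK(B_0)}+C\int_{B_0}^\beta\Big(b\KK+b\sqrt D+\frac{\sqrt\KK}{\sqrt{1-b/\beta}}\Big)\dd b .
\]
We now average over $\beta\in(B,4B)$, using $\int_b^{4B}(1-b/\beta)^{-1/2}\dd\beta\le8B$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:asy}}

Since $\GG$ is bounded, the Cauchy--Schwarz inequality gives
\[
\int_1^\infty(b\KK+b\sqrt D)\,\dd b<\infty,\qquad\int_1^{4B}\sqrt\KK\,\dd b\le C\sqrt{\log4B}.
\]
Proposition~\ref{p:lin} with $B_0=1$ and \eqref{OU} yield $\frac1B\int_B^{4B}W\le CB^{-2}\sqrt{\log4B}$. By Proposition~\ref{p:nl}, we infer $\GG(B)\le CB^{-1/2}$. Hence
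\[
\int_B^{2B}\sqrt\KK\,\dd b\le\GG(B)^{1/2}\le CB^{-1/4}.
\]
Summing over dyadic intervals, we see that $\sqrt\KK\in L^1(1,\infty)$. In particular, $\liminf_{b\to\infty}b\sqrt{\KK(b)}=0$.

We return to Proposition~\ref{p:lin} and \eqref{OU}. For every $B_0\ge1$,
\[
\limsup_{B\to\infty}B\int_B^{4B}W\,\dd b\le CB_0\sqrt{\KK(B_0)}+C\int_{B_0}^\infty\big(b\KK+b\sqrt D+\sqrt\KK\big)\dd b .
\]
The right-hand side tends to zero along a sequence $B_0\to\infty$, so the left-hand side vanishes. Proposition~\ref{p:nl} now reads
\[
\GG(3B)\le o(B^{-2})+CB^{-1/2}\GG(B).
\]
Starting from $\GG(B)\le CB^{-1/2}$, four iterations give $\GG(B)=o(B^{-2})$. Thus $\EE=o(b^{-2})$ for centered solutions, and the theorem is proved.\qed

\end{document}
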